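\documentclass[11pt, a4paper]{article}
\usepackage[textwidth=6.5in, textheight=9.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0pt}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\ip}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
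\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\title{Conformal transformations without differentiability \\ in unbounded KK-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Masters and Rennie proved that a conformal transformation $D \leadsto \mu D\mu^*$ between unbounded cycles, with differentiable factor $\mu$, preserves the KK-class and changes the bounded transform by a locally compact operator. We show that the KK-class is preserved without any differentiability. It is enough that $\mu$ commute with the bounded transform modulo locally compact operators. It is also enough that $\mu$ be positive, or accretive, with no commutation condition at all. An invertible operator on a separable Hilbert space preserves all odd K-homology classes exactly when its essential numerical range omits zero. For the bounded transform itself, we replace the power decay of commutators by decay of order $o(1/\log\log t)$, and we show that $O(1/\log\log t)$ is not sufficient.
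\end{abstract}

{\small \tableofcontents}

\section{Introduction}

In this paper we ask how regular a conformal factor must be if it is to preserve the topological content of an unbounded Kasparov module. There are two answers. Invariance of the KK-class needs no differentiability. Invariance of the bounded transform, up to locally compact operators, needs a rate of decay, and the threshold is a double logarithm.

An unbounded Kasparov module $(A,E_B,D)$ determines a class in $KK(A,B)$ through its bounded transform $F_D=D(1+D^2)^{-1/2}$ \cite{BJ}. For the Dirac operator of a closed spin manifold, $F_D$ depends, modulo compacts, only on the conformal class of the metric \cite{Bar}. The noncommutative counterpart of a conformal change of metric is a multiplicative perturbation $D\leadsto\mu D\mu^*$. Such perturbations are basic to the twisted spectral triples of Connes and Moscovici \cite{CM} and the modular cycles of Kaad \cite{Kaad}.

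The most general invariance theorem we know of is due to Masters and Rennie \cite[Definition 2.9, Theorem 2.11]{MR}. They consider two cycles $(A,E_B,D_1)$ and $(A,E_B,D_2)$ of order $\frac1{1-\alpha}$, an invertible operator $\mu$, and sufficiently many localising operators $a$ for which
\begin{equation}\label{eq:relation}
D_2a-a\mu D_1\mu^*
\end{equation}
is of lower order. We will call $(a,\mu)$ a \emph{chart}, and a sufficient supply of charts an \emph{atlas}. Under the differentiability hypothesis
\begin{equation}\label{eq:MR}
a,\ a\mu,\ a\mu^{-1*}\in\Lip^*_\alpha(D_1),
\end{equation}
they prove that $F_{D_2}-F_{D_1}$ is locally compact, and deduce that the two KK-classes agree. Their perturbation theory \cite[\S2.3]{MR} requires commutators with $F_{D_1}$ to decay like a negative power of $D_1$.

We obtain the equality of classes directly, in circumstances where the difference of the bounded transforms need not be locally compact. The following is contained in Theorem \ref{thm:class}.

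\begin{theorem*}
Two cycles related by an atlas define the same class in $KK(A,B)$ if, in place of \eqref{eq:MR}, either
\begin{enumerate}[(a)]
\item $[F_{D_1},a\mu]$ is locally compact for every chart; or
\item for every chart, $\re\mu$ is positive and invertible and $a$ is in the norm closure of $\Lip_\alpha^*(D_1)$.
\end{enumerate}
\end{theorem*}

In particular, \emph{if $\mu$ is positive and invertible and both $D$ and $\mu D\mu$ define cycles, then their classes are equal}. Here $\mu$ need not preserve the domain of $D$, nor commute with $A$ or with $F_D$ modulo compacts. When $\mu$ commutes with $A$ one can deform it to the identity, in the spirit of Hilsum's treatment of measurable metrics \cite{Hilsum}. In general there is no evident reason for the intermediate operators to be cycles.

Accretivity, up to a scalar and a compact operator, turns out to be necessary as well. In Theorem \ref{thm:converse} we prove

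\begin{theorem*}
Let $\mu$ be an invertible operator on a separable infinite-dimensional Hilbert space $H$. The equality $[(A,H,D)]=[(A,H,\mu D\mu^*)]$ holds for all $A$ and $D$ making both sides odd cycles if and only if $0$ is not in the essential numerical range of $\mu$.
\end{theorem*}

Both (a) and (b) come from one criterion, Theorem \ref{thm:inertia}. Its model is the inertia theorem of Ostrowski and Schneider \cite{OS}, by which Hermitian matrices $D$ and $\Sigma$ have the same signature if $\re(N^*D)$ and $\re(N^*\Sigma)$ are positive definite for some matrix $N$. The positivity conditions of Connes and Skandalis \cite{CS}, Kucerovsky \cite{Kuc} and van den Dungen \cite{vdD} compare two cycles with one another. We compare both with an auxiliary operator $N$ which is not required to commute with $A$ in any sense. Adding a large multiple of a symmetry is a familiar way of treating degenerate cycles, cf.\ \cite{DGM18} and \cite[\S6.1]{MR}, and the asymptotic commutation we use is that of Connes and Higson \cite{CH}. For the invariance of classes under additive perturbations, see the recent monograph \cite{DGM26}.

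We then return to the bounded transform. For an operator $X$, the norm $\|XF_{D/t}\|$ measures the size of $X$ on the part of the spectrum of $|D|$ above $t$. Theorem \ref{thm:transform} extends the theorem of Masters and Rennie, and its singular version \cite[\S2.5]{MR}, to commutators with doubly logarithmic decay. Theorem \ref{thm:sharp} shows that this rate is optimal. In the simplest case the two statements read as follows.

\begin{theorem*}
Let $D$ be self-adjoint with compact resolvent and let $\mu$ be bounded and invertible. If
\[ \|[F_D,\mu]F_{D/t}\|=o(1/\log\log t) \qquad (t\to\infty), \]
then $F_{\mu D\mu^*}-F_D$ is compact. This is false with $O$ in place of $o$, even when $D$ is the Dirac operator on the circle, $\mu$ is positive and $\mu-1$ is compact.
\end{theorem*}

The proof, in \S\ref{sec:transform}, rests on an exact Sylvester equation for the difference of the bounded transforms. Solving it involves the Schur multiplier $y/(x+y)$. The unboundedness of this multiplier lies behind the examples of McIntosh \cite{McI} and Kato \cite{Kato}, and its doubly logarithmic growth was determined by Aleksandrov and Peller \cite[\S4]{AP}. The C*-algebraic form of their upper bound is proved in Appendix \ref{app}.

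\section{Conformal transformations without differentiability}

Throughout, $A$ and $B$ are trivially graded C*-algebras and $E$ is a countably generated Hilbert $B$-module carrying a possibly degenerate representation of $A$. We write $\End^*(E)$ and $\End^0(E)$ for the adjointable and the compact operators, and $S\equiv T$ when $S-T$ is compact. Inner products are linear in the second variable. We put $\re T=\frac12(T+T^*)$ and $\mu^{-1*}=(\mu^*)^{-1}$. For a self-adjoint regular operator $D$ we put $\br D=(1+D^2)^{1/2}$ and $F_D=D\br D^{-1}$.

Fix $0\le\alpha<1$. The set $\Lip_\alpha^*(D)$ consists of those $b\in\End^*(E)$ which preserve $\dom D$ and for which $[D,b]\br D^{-\alpha}$ and $\br D^{-\alpha}[D,b]$ extend to adjointable operators. It is a $*$-algebra \cite[Proposition A.5]{GM}. As in \cite[Definition 2.3]{MR}, we call $(A,E_B,D)$ a \emph{cycle} of order $\frac1{1-\alpha}$ if $D$ is self-adjoint and regular, $\br D^{-2}x$ is compact for every $x\in A$, and $A\subseteq\overline{\Lip_\alpha^*(D)}$. For an even cycle $E$ is graded, $A$ acts by even operators and $D$ is odd; for an odd cycle there is no grading. The bounded transform of a cycle is a Kasparov module \cite[Theorem 2.5]{MR}, and $KK$ denotes the group of the appropriate parity. We write $E^{\mathrm{op}}$ for $E$ with its grading, if any, reversed.

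Let $(A,E_B,D_1)$ and $(A,E_B,D_2)$ be cycles of order $\frac1{1-\alpha}$ and of the same parity. Cycles on different modules, identified by a unitary $U$ intertwining the representations, are covered by replacing $D_2$ with $U^*D_2U$.

\begin{definition}\label{def:chart}
A \emph{chart} from $D_1$ to $D_2$ is a pair $(a,\mu)$ in $\End^*(E)$, with $\mu$ invertible, such that $a\mu^{-1*}\dom D_1\subseteq\dom D_2$ and
\[ (D_2a-a\mu D_1\mu^*)\mu^{-1*}\br{D_1}^{-\alpha} \qquad \br{D_2}^{-\alpha}(D_2a-a\mu D_1\mu^*) \]
extend to adjointable operators. An \emph{atlas} is a family $(a_i,\mu_i)_{i\in I}$ of charts such that $A$ lies in the closed right ideal of $\End^*(E)$ generated by the $a_i$.
\end{definition}

\begin{definition}\label{def:kinds}
Let $\LL(D)$ be the set of $T\in\End^*(E)$ with $\|[F_D,T]F_{D/t}\|=o(1/\log\log t)$ as $t\to\infty$. A chart $(a,\mu)$ is
\begin{itemize}
\item \emph{pseudolocal} if $x[F_{D_1},a\mu]$ is compact for all $x\in A$;
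\item \emph{accretive} if there is $v\in\End^*(E)$ such that $av\in\overline{\Lip_\alpha^*(D_1)}$ and both $\re(\mu v^*)$ and $\re(\mu^{-1*}v^*)$ are compact perturbations of positive invertible operators;
\item \emph{log-log regular} if $a\mu,\ \mu^{-1}a^*a\mu\in\LL(D_1)$ and $x[F_{D_1},aa^*]$ is compact for all $x\in A$.
\end{itemize}
An atlas is given one of these names if all of its charts are.
\end{definition}

\begin{remarks}\label{rem:kinds}\leavevmode
\begin{enumerate}
\item A conformal transformation in the sense of \cite{MR}, singular or not, provides an atlas satisfying \eqref{eq:MR}. Such an atlas has all three properties. For accretivity take $v=\mu$. The other two follow from Lemma \ref{lem:scaling} below and the identity $\mu^{-1}a^*a\mu=(a\mu^{-1*})^*(a\mu)$.
\item Suppose that $a\in\overline{\Lip_\alpha^*(D_1)}$ and that, for some $\theta\in\bbR$, the real part of $\omega=e^{-i\theta}\mu$ is a compact perturbation of a positive invertible operator. Then the chart is accretive with $v=e^{i\theta}$, because $\re(\omega^{-1*})=\omega^{-1}\re(\omega)\omega^{-1*}$.
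\item For arbitrary $\mu$, the phase $v=\mu|\mu|^{-1}$ satisfies $\mu v^*=|\mu^*|$ and $\mu^{-1*}v^*=|\mu^*|^{-1}$. So a chart is accretive as soon as $av\in\overline{\Lip_\alpha^*(D_1)}$, whatever the modulus of $\mu$.
\item A chart $(1,\mu)$ is an atlas by itself. It is log-log regular exactly when $\mu\in\LL(D_1)$.
\end{enumerate}
\end{remarks}

The next two Theorems are proved in \S\ref{sec:classproof} and \S\ref{sec:transformproof}, respectively.

\begin{theorem}\label{thm:class}
If there is a pseudolocal atlas or an accretive atlas from $D_1$ to $D_2$, then
\[ [(A,E_B,F_{D_1})]=[(A,E_B,F_{D_2})]\in KK(A,B). \]
\end{theorem}

\begin{theorem}\label{thm:transform}
If there is a log-log regular atlas from $D_1$ to $D_2$, then $(F_{D_2}-F_{D_1})x\in\End^0(E)$ for all $x\in A$. In particular, the two cycles define the same class.
\end{theorem}

\subsection{Technical preliminaries}

Let $\mu$ be invertible. By \cite[Lemmas 2.25, 2.26]{MR}, the operator $D'=\mu D_1\mu^*$ is self-adjoint and regular on $\mu^{-1*}\dom D_1$, and $\dom\br{D'}^\alpha=\mu^{-1*}\dom\br{D_1}^\alpha$. No regularity of $\mu$ is involved in these facts.

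\begin{lemma}\label{lem:chart}
If $(a,\mu)$ is a chart then so is $(aa^*a,\mu)$. Moreover, $a^*\dom D_2\subseteq\dom D'$ and, with $R_a=a^*D_2-D'a^*$, the operator $R_a\br{D_2}^{-\alpha}$ extends to an adjointable operator.
\end{lemma}
\begin{proof}
By the equality of domains just quoted, $(a,\mu)$ is a chart if and only if $\big(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\big)$ belongs to $\Lip_\alpha^*(D_2\oplus D')$. This set is closed under products and adjoints.
\end{proof}

For $\lambda\ge0$ put $z_\pm=\pm i(1+\lambda^2)^{1/2}$. For $D$ self-adjoint and regular and $\xi\in\dom D$, the integral formula of \cite{BJ} reads
\[ F_D\xi=\frac1\pi\int_0^\infty\sum_\pm(D+z_\pm)^{-1}\xi\,d\lambda . \]
For self-adjoint $V\in\End^*(E)$ it gives the norm-convergent integral
\begin{equation}\label{eq:additive}
F_{D+V}-F_D=-\frac1\pi\sum_\pm\int_0^\infty(D+V+z_\pm)^{-1}V(D+z_\pm)^{-1}\,d\lambda .
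\end{equation}
Thus $\|F_{D+V}-F_D\|\le\|V\|$, and $(F_{D+V}-F_D)x$ is compact whenever $\br D^{-1}x$ is. We also need the usual commutator estimate, keeping track of the scale.

\begin{lemma}\label{lem:scaling}
Let $b\in\Lip^*_\alpha(D)$ and $0\le\beta<1-\alpha$. There is a constant $C$ such that
\[ \|[F_{D/t},b]\br{D/t}^\beta\|\le Ct^{\alpha-1}\qquad(t\ge1). \]
Consequently $\Lip_\alpha^*(D)\subseteq\LL(D)$, and $\|[f(D/t),x]\|\to0$ as $t\to\infty$ for all $x\in\overline{\Lip_\alpha^*(D)}$ and $f\in C([-\infty,\infty])$.
\end{lemma}
\begin{proof}
We have
\[ [F_{D/t},b]=-\frac1{\pi t}\sum_\pm\int_0^\infty(D/t+z_\pm)^{-1}[D,b](D/t+z_\pm)^{-1}\,d\lambda . \]
Since $\br D\le t\br{D/t}$, the norm of $\br D^\alpha(D/t+z_\pm)^{-1}\br{D/t}^\beta$ is at most $t^\alpha|z_\pm|^{\alpha+\beta-1}$. The estimate follows because $|z_\pm|^{\alpha+\beta-2}$ is integrable. The case $t=1$, together with $\|\br D^{-\beta}F_{D/t}\|\le t^{-\beta}$, gives the inclusion. The case $\beta=0$ gives the last statement, as $s\mapsto s\br s^{-1}$ generates the unital C*-algebra $C([-\infty,\infty])$.
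\end{proof}

Three elementary facts will be used without comment. For $f\in C_b(\bbR)$, the operators $f(D/t)$ converge $*$-strongly to $f(0)$. A bounded $*$-strongly convergent family becomes norm convergent after multiplication on either side by a compact operator. Finally, if $yy^*\le Ch$ with $h\ge0$, then $y=\lim_{\epsilon\to0}h(h+\epsilon)^{-1}y$ lies in the closed right ideal generated by $h$.

\section{Invariance of the KK-class}

\subsection{An inertia theorem}

We begin with an asymptotic version of the inequality $\re(N^*D)\ge0$.

\begin{definition}
For $N\in\End^*(E)$ and $t\ge1$, let $\Gamma_t(N)=\re\big(\br{D/t}^{-1}N^*F_{D/t}\big)$. We denote by $\mathscr W(D)$ the set of $N$ such that $\Gamma_t(N)\ge-c_t$ for some real numbers $c_t$ tending to $0$ as $t\to\infty$.
\end{definition}

\begin{lemma}\label{lem:cone}
The set $\mathscr W(D)$ is a norm-closed convex cone containing $\End^0(E)$. It is preserved by $N\mapsto xNx^*$ for $x\in\overline{\Lip_\alpha^*(D)}$. It contains $N$ if
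\[ \re\ip{N\xi}{D\xi}\ge\re\ip{\xi}{R\xi}\qquad(\xi\in\dom D) \]
for some $R:\dom D\to E$ such that $R\br D^{-\alpha}$ extends to an adjointable operator.
\end{lemma}
\begin{proof}
The maps $\Gamma_t$ are real-linear contractions, and $N^*F_{D/t}\to0$ in norm for compact $N$. Lemma \ref{lem:scaling} gives $\|\Gamma_t(xNx^*)-x\Gamma_t(N)x^*\|\to0$. For the last claim, substituting $\xi=\br{D/t}^{-1}\eta$ shows that $\Gamma_t(N)\ge t^{-1}\re(\br{D/t}^{-1}R\br{D/t}^{-1})$, and the right-hand side has norm $O(t^{\alpha-1})$.
\end{proof}

\begin{theorem}\label{thm:inertia}
Let $(A,E_B,D)$ be a cycle. Let $\Sigma\in\End^*(E)$ be a self-adjoint unitary, odd if $E$ is graded, with $[\Sigma,x]$ compact for all $x\in A$. Let $\mathscr R$ be the closed right ideal of $\End^*(E)$ generated by
\[ \{h\ge0 \mid h\equiv\re(N^*\Sigma)\text{ for some }N\in\mathscr W(D)\}. \]
If $A\subseteq\mathscr R$, then $[(A,E_B,F_D)]=[(A,E_B,\Sigma)]$.
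\end{theorem}
\begin{proof}
Put $G_t=F_{D+t\Sigma}$ for $0\le t<\infty$ and $G_\infty=\Sigma$. We show that $(G_t)$ defines a Kasparov module on $C([0,\infty],E)$, which is the required homotopy. By \eqref{eq:additive}, $G_t$ is norm-continuous on $[0,\infty)$ and is there a locally compact perturbation of $F_D$. It remains to prove that, as $t\to\infty$,
\begin{equation}\label{eq:goal}
G_t\to\Sigma\ \text{ strongly},\qquad \|(1-G_t^2)x\|\to0,\qquad \|[G_t,x]-[\Sigma,x]\|\to0
\end{equation}
for all $x\in A$. Write $S_t=D/t+\Sigma$ for $t\ge1$, so that $G_t=F_{tS_t}$.

First we treat fixed functions of $S_t$. Let $\mathfrak A$ be the set of bounded families $(X_t)_{t\ge1}$ in $\End^*(E)$ which have a $*$-strong limit $X_\infty$ such that, for all $x\in A$, the commutator $[X_\infty,x]$ is compact and is the norm limit of $[X_t,x]$. By the Leibniz rule, $\mathfrak A$ is a unital C*-algebra in the supremum norm, and taking the limit is a $*$-homomorphism. It contains the constant family $\Sigma$ and, by Lemma \ref{lem:scaling}, the family $f(D/t)$ for each $f\in C([-\infty,\infty])$. A Neumann series shows that it contains
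\[ (S_t+2i)^{-1}=\big(1+(D/t+2i)^{-1}\Sigma\big)^{-1}(D/t+2i)^{-1}, \]
with limit $(\Sigma+2i)^{-1}$. So $f(S_t)$ is in $\mathfrak A$, with limit $f(\Sigma)$, for all $f\in C_0(\bbR)$. The integral \eqref{eq:additive} for $F_{S_t}-F_{D/t}$ now converges in $\mathfrak A$. Its limit as $t\to\infty$ is the same integral with $0$ in place of $D/t$, which is $F_\Sigma$. Hence
\begin{equation}\label{eq:calculus}
(f(S_t))_{t\ge1}\in\mathfrak A,\ \text{ with limit } f(\Sigma),\qquad\text{for all } f\in C([-\infty,\infty]).
\end{equation}

Next we show that $A$ is asymptotically small on the spectrum of $S_t$ near zero. For $0<\epsilon\le\frac12$ choose a continuous $\varphi_\epsilon:\bbR\to[0,1]$ which equals $1$ on $[-\epsilon,\epsilon]$ and vanishes outside $(-2\epsilon,2\epsilon)$. Abbreviate $\Phi=\varphi_\epsilon(S_t)$. We claim that
\begin{equation}\label{eq:gap}
\lim_{\epsilon\to0}\limsup_{t\to\infty}\|\Phi y\|=0\qquad(y\in\mathscr R).
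\end{equation}
The operators $y$ with this property form a closed right ideal. It therefore suffices to take $y=h^{1/2}$, where $0\le h=\re(N^*\Sigma)+K$ with $N\in\mathscr W(D)$ and $K$ compact. Replacing $N$ by $N+\Sigma K$, we may assume that $K=0$. The operator $(D/t)\Phi=(S_t-\Sigma)\Phi$ is adjointable, of norm at most $2$. Thus
\[ \tilde\Phi=\br{D/t}\Phi=\br{D/t}^{-1}\Phi+F_{D/t}(D/t)\Phi \]
is adjointable, of norm at most $3$. Since $\Sigma=S_t-D/t$ and $\|S_t\Phi\|\le2\epsilon$,
\[ 0\le\Phi h\Phi=\re(\Phi N^*S_t\Phi)-\tilde\Phi^*\Gamma_t(N)\tilde\Phi\le2\epsilon\|N\|+9|c_t| . \]
So $\limsup_t\|\Phi h^{1/2}\|^2\le2\epsilon\|N\|$, which proves \eqref{eq:gap}.

Finally, let $\chi_\epsilon=(1-\varphi_\epsilon)\sgn\in C([-\infty,\infty])$. Then $\chi_\epsilon(\Sigma)=\Sigma$ and $\varphi_\epsilon(\Sigma)=0$. For fixed $\epsilon$, the functional calculus gives
\[ \|G_t-\chi_\epsilon(S_t)-G_t\Phi\|\to0,\qquad\|(1-G_t^2)(1-\Phi)\|\to0 . \]
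By \eqref{eq:calculus}, $G_t\to\Sigma$ strongly and, for $x\in A$,
\begin{align*}
\limsup_t\|(1-G_t^2)x\|&\le\limsup_t\|\Phi x\|,\\
\limsup_t\|[G_t,x]-[\Sigma,x]\|&\le\limsup_t\big(\|\Phi x\|+\|\Phi x^*\|\big).
\end{align*}
The left-hand sides do not depend on $\epsilon$. As $A\subseteq\mathscr R$, \eqref{eq:gap} gives \eqref{eq:goal}.
\end{proof}

\subsection{Pseudolocal and accretive conformal factors}\label{sec:classproof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Write $F=F_{D_1}$ and, for a chart $(a,\mu)$, write $\nu=\mu^{-1*}$ and $D'=\mu D_1\mu^*$.

Suppose first that the atlas is pseudolocal. Let $x\in A$ act on $E\oplus E^{\mathrm{op}}$ as $x\oplus0$ and put
\[ D=\begin{pmatrix}D_2&0\\0&0\end{pmatrix}\qquad\Sigma=\begin{pmatrix}F&\br{D_1}^{-1}\\\br{D_1}^{-1}&-F\end{pmatrix}. \]
Then $D$ defines a cycle with the class of $D_2$. The self-adjoint unitary $\Sigma$ is a locally compact perturbation of $F\oplus-F$, and so has the class of $D_1$. We must check that $A\subseteq\mathscr R$.

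Given a chart, let $N_a=a\nu F\mu^*a^*$. For $\xi\in\dom D_2$, Lemma \ref{lem:chart} shows that $\zeta=\mu^*a^*\xi$ is in $\dom D_1$ and that $a^*D_2\xi=\mu D_1\zeta+R_a\xi$. Hence
\[ \ip{N_a\xi}{D_2\xi}=\ip{F\zeta}{D_1\zeta}+\ip{\xi}{a\mu F\mu^{-1}R_a\xi}. \]
The first term is positive. By Lemma \ref{lem:cone}, $N=xN_ax^*\oplus0$ is in $\mathscr W(D)$ for every $x\in A$. Pseudolocality gives $xa\mu F\mu^{-1}\equiv xFa\equiv Fxa$. Since $x^*\br{D_1}^{-1}$ is compact,
\[ N^*\Sigma\equiv xa\mu F\mu^{-1}a^*x^*F\oplus0\equiv(Fxa)(Fxa)^*\oplus0 . \]
Therefore $Fxa\oplus0\in\mathscr R$. By the definition of an atlas, $Fxy\oplus0\in\mathscr R$ for all $x,y\in A$. Now $FxyF\equiv xy$, and $\mathscr R$ contains all compact operators. So $xy\oplus0\in\mathscr R$, and such products span a dense subspace of $A$. Theorem \ref{thm:inertia} applies.

Suppose now that the atlas is accretive. Let $x\in A$ act on $E\oplus E^{\mathrm{op}}$ as $x\oplus x$ and put
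\[ D=\begin{pmatrix}D_1&0\\0&-D_2\end{pmatrix}\qquad\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
The cycle defined by $D$ represents the difference of our two classes, and the module defined by $\Sigma$ is degenerate. Again we must check that $A\subseteq\mathscr R$.

For a chart $(a,\mu)$ and $b\in\End^*(E)$, let
\[ N(b)=\begin{pmatrix}0&b\mu^*a^*\\a\nu b^*&0\end{pmatrix}. \]
If $b\in\Lip^*_\alpha(D_1)$ and $\xi=(\xi_1,\xi_2)\in\dom D$, then $D'\nu b^*\xi_1=\mu D_1b^*\xi_1$, so that
\begin{align*}
\re\ip{N(b)\xi}{D\xi}&=\re\ip{\xi_2}{a\mu b^*D_1\xi_1}-\re\ip{a^*D_2\xi_2}{\nu b^*\xi_1}\\
&=-\re\ip{\xi_2}{a\mu[D_1,b^*]\xi_1}-\re\ip{\xi_1}{b\mu^{-1}R_a\xi_2}.
\end{align*}
By Lemma \ref{lem:cone}, $N(b)\in\mathscr W(D)$, and this remains true for $b\in\overline{\Lip_\alpha^*(D_1)}$. Taking $b=av$,
\[ \re(N(av)^*\Sigma)=a\re(\nu v^*)a^*\oplus a\re(\mu v^*)a^* . \]
This is a compact perturbation of an operator $h\ge\delta(aa^*\oplus aa^*)$, for some $\delta>0$. Hence $a\oplus a\in\mathscr R$ for every chart, and so $x\oplus x\in\mathscr R$ for every $x\in A$.
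\end{proof}

The two halves of Theorem \ref{thm:class} cannot be merged by asking only that the phase of $\mu$ commute with $F_{D_1}$ modulo compacts.

\begin{example}
Let $\omega=(\frac1{j+k-1})_{j,k=1}^3$ be the Hilbert matrix, so that $\omega e_1=(1,\frac12,\frac13)$ and $\omega^{-1}e_1=(9,-36,30)$. The vectors $(1,\frac12)$ and $(-9,36)$ have positive inner product, so some positive definite $2\times2$ matrix $d_+$ takes the first to the second. Then $d=d_+\oplus(-90)$ satisfies $\omega d\omega e_1=-e_1$. Choose a unitary $w=w_+\oplus1$ with $w^*dw$ diagonal. On $L^2(\bbT)\otimes\bbC^3$, let $f\in C(\bbT)$ act as $f\otimes|e_1\rangle\langle e_1|$, and put
\[ D_1=-i\partial_\theta\otimes w^*dw\qquad\mu=1\otimes\omega w\qquad D_2=\mu D_1\mu^*=-i\partial_\theta\otimes\omega d\omega . \]
The phase $1\otimes w$ of $\mu$ commutes with $F_{D_1}\equiv F_{-i\partial_\theta}\otimes\mathrm{diag}(1,1,-1)$ modulo compacts. Both operators define cycles, but their classes are the two opposite generators of $KK_1(C(\bbT),\bbC)\cong\bbZ$.
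\end{example}

\subsection{A converse}

The essential numerical range $W_e(\mu)$ of a Hilbert space operator is the numerical range of its image in the Calkin algebra. It is compact and convex. It contains $0$ if and only if $\ip{\eta_k}{\mu\eta_k}\to0$ for some orthonormal sequence $(\eta_k)$ \cite{FSW}.

\begin{theorem}\label{thm:converse}
For a bounded invertible operator $\mu$ on a separable infinite-dimensional Hilbert space $H$, the following are equivalent.
\begin{enumerate}[(1)]
\item $0\notin W_e(\mu)$.
\item Whenever $(A,H,D)$ and $(A,H,\mu D\mu^*)$ are odd cycles, of any order, their classes are equal.
\item Statement (2) holds for cycles of order $1$ over $A=C(\bbT)$, represented unitally.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds then, by convexity, some $\re(e^{-i\theta}\mu)$ is positive and invertible in the Calkin algebra. So $(1,\mu)$ is an accretive chart, by Remarks \ref{rem:kinds}, and Theorem \ref{thm:class} gives (2). Clearly (2) implies (3).

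Suppose that $0\in W_e(\mu)$, and put $\nu=\mu^{-1*}$. We construct a counterexample to (3). With $\eta_k$ as above, the vectors $\xi_k=\mu^*\eta_k$ tend weakly to zero, are bounded below in norm, and satisfy $\ip{\xi_k}{\nu\xi_k}\to0$. Every closed subspace of finite codimension therefore contains unit vectors $e$ with $|\ip e{\nu e}|$ arbitrarily small. By induction we choose unit vectors $(e_j)_{j\in\bbZ}$ such that the spaces
\[ L_j=\Span\{e_j,\mu e_j,\nu e_j\} \]
are mutually orthogonal and $\ip{e_j}{\nu e_j}\to0$ as $|j|\to\infty$. Put
\[ \kappa_j=\sgn(j+\tfrac12)(1+|j|)^{1/2}\qquad\lambda_j=4\|\mu\|^2(1+|j|)\qquad r_j=\kappa_j/\lambda_j \]
and
\[ \phi_j=\nu e_j-r_j\mu e_j\qquad\gamma_j=\ip{\phi_j}{\mu e_j}=1-r_j\|\mu e_j\|^2\in[\tfrac34,\tfrac54]. \]
On $L_j$ define the self-adjoint operator
\[ Z_j=\lambda_j^{-1}+(\kappa_j\gamma_j)^{-1}|\phi_j\rangle\langle\phi_j|,\qquad\text{so that}\qquad Z_j\mu e_j=\kappa_j^{-1}\nu e_j . \]
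It acts by $\lambda_j^{-1}$ on $L_j\ominus\bbC\phi_j$ and by $\kappa_j^{-1}(r_j+\|\phi_j\|^2/\gamma_j)$ on $\phi_j$. The latter number is nonzero because $\|\phi_j\|^2/\gamma_j\ge\gamma_j\|\mu\|^{-2}>|r_j|$. Also $\|Z_j\|\to0$. Let $Z$ be the direct sum of the $Z_j$ and of any injective positive compact operator on the orthogonal complement of $\bigoplus_jL_j$. The operators
\[ D_1=(\mu^*Z\mu)^{-1}\qquad D_2=Z^{-1}=\mu D_1\mu^* \]
are self-adjoint with compact resolvent, and $D_1e_j=\kappa_je_j$.

Represent $C(\bbT)$ by sending its generator to the unitary $u=1+\sum_j|e_{j+1}-e_j\rangle\langle e_j|$, which shifts the $e_j$ and fixes their orthogonal complement. Since $\kappa_{j+1}-\kappa_j$ is bounded, $u\in\Lip_0^*(D_1)$. The compression of $u$ to the positive spectral subspace of $D_1$ is the direct sum of the unilateral shift and an identity, and has index $-1$.

On the other hand, $\ip{e_j}{\phi_j}\to0$ while $\|\phi_j\|$ is bounded below. For some $j_0$ and all $|j|\ge j_0$ there are therefore unit vectors $e_j'\in L_j\ominus\bbC\phi_j$ with $\|e_j'-e_j\|\to0$. They satisfy $D_2e'_j=\lambda_je_j'$. As $\lambda_{j+1}-\lambda_j$ is bounded, the operator
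\[ u'=1+\sum_{|j|>j_0}|e'_{j+1}-e'_j\rangle\langle e'_j| \]
is in $\Lip_0^*(D_2)$, and $u'\equiv u$ by the orthogonality of the $L_j$. Every compact operator is a limit of finite-rank operators built from eigenvectors of $D_2$. Thus $u\in\overline{\Lip_0^*(D_2)}$ and $(C(\bbT),H,D_2)$ is a cycle of order $1$. Let $\Pi$ be the positive spectral projection of $D_2$. Since $\lambda_j>0$, the operator $u'$ commutes with $\Pi$ and is the identity on $\ker\Pi$. Hence
\[ \ind(\Pi u\Pi)=\ind(\Pi u'\Pi)=\ind u'=\ind u=0 . \]
The two classes pair differently with the generator of $K_1(C(\bbT))$, so (3) fails.
\end{proof}

\section{Invariance of the bounded transform}\label{sec:transform}

\subsection{A Sylvester equation}

For a self-adjoint regular operator $S$, define the right ideals
\begin{align*}
\mathscr I(S)&=\{X\in\End^*(E)\mid\|F_{S/t}X\|\to0\text{ as }t\to\infty\},\\
\mathscr N(S)&=\{X\in\End^*(E)\mid\|F_{S/t}X\|=o(1/\log\log t)\text{ as }t\to\infty\}.
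\end{align*}
The first is closed and contains $f(S)$ for $f\in C_0(\bbR)$. The second contains $\br S^{-\beta}$ for $\beta>0$. Neither changes if $S$ is multiplied by a positive constant. Note that $T\in\LL(D)$ means $[F_D,T]^*\in\mathscr N(D)$.

\begin{lemma}\label{lem:transfer}
If $S$ and $S'$ are self-adjoint and regular and $T\in\End^*(E)$ maps $\dom S$ into $\dom S'$, then $T\mathscr N(S)\subseteq\mathscr N(S')$.
\end{lemma}
\begin{proof}
By the closed graph theorem, $\|S'T\xi\|\le C\|\br S\xi\|$ on $\dom S$. For $r\ge1$ write $X=F_{S/r}^2X+\br{S/r}^{-2}X$. As $\|\br S\br{S/r}^{-2}\|\le r$,
\[ \|F_{S'/t}TX\|\le\|T\|\|F_{S/r}X\|+Crt^{-1}\|X\| . \]
Now take $r=t^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:sylvester}
Let $P$ and $Q$ be positive self-adjoint regular operators on $E$ with adjointable inverses $p$ and $q$. Let $K_1\in\mathscr N(P)$ and $K_2^*\in\mathscr N(Q)$. Then the equation
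\[ pY+Yq=K_1q+pK_2 \]
has a unique solution $Y\in\End^*(E)$, and it satisfies $Y\in\mathscr I(P)$ and $Y^*\in\mathscr I(Q)$.
\end{proposition}
\begin{proof}
If $pY+Yq=0$ then $p^2Y=Yq^2$. Taking square roots gives $pY=Yq$, so $pY=0$ and $Y=0$. This proves uniqueness. Taking adjoints exchanges the roles of the two terms on the right-hand side, so for existence we may assume that $K_1=0$. Write $K=K_2$. After multiplying $P$ and $Q$ by the same constant, we may also assume that $P,Q\ge1$.

For $k\ge0$ let $t_k=\exp\exp(2^k)$, so that $t_{k+1}\ge4t_k$. Let $\theta_k:\bbR\to[0,1]$ be continuous, equal to $1$ up to $t_k$ and to $0$ from $2t_k$ on. Put $\theta_k=0$ for $k<0$, and let $\psi_k=\theta_k-\theta_{k-1}$ and $K^{(k)}=K\psi_k(Q)$. For $k\ge1$, the function $\psi_k$ is supported in $[t_{k-1},2t_k]$, so
\[ \|K^{(k)}\|\le\sqrt2\,\|KF_{Q/t_{k-1}}\|=o(2^{-k}). \]
In the same way $\|K(1-\theta_k(Q))\|\to0$, and so $K=\sum_{k\ge0}K^{(k)}$ in norm. The integral
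\[ Y_k=\int_0^\infty e^{-sP}K\,Q\psi_k(Q)\,e^{-sQ}\,ds \]
converges in norm, whence $Y_k\in\mathscr I(P)$ and $Y_k^*\in\mathscr I(Q)$. Integrating the derivative of $pe^{-sP}K^{(k)}e^{-sQ}$ gives $pY_k+Y_kq=pK^{(k)}$. It remains to show that $\sum_kY_k$ converges in norm.

For $k\ge2$ we split $Y_k$ into three pieces $Z=f(P)Y_k$, taking for $f$ the three terms of
\[ 1=\theta_{k-2}+(1-\theta_{k+1})+(\theta_{k+1}-\theta_{k-2}). \]
With $K'=f(P)K^{(k)}$, each piece satisfies $pZ+Zq=pK'$. In this equation only the parts of the spectra of $P$ and $Q$ in the supports of $f$ and $\psi_k$, respectively, play a role, and we truncate $P$ and $Q$ accordingly.

If $f=\theta_{k-2}$, then $Z=K'-PZq$ and $\|PZq\|\le2t_{k-2}t_{k-1}^{-1}\|Z\|\le\frac12\|Z\|$. So $\|Z\|\le2\|K^{(k)}\|$. If $f=1-\theta_{k+1}$, then $Z=p(K'-Z)Q$ has norm at most $2t_kt_{k+1}^{-1}\|K'-Z\|\le\frac12\|K'-Z\|$. So $\|Z\|\le\|K^{(k)}\|$. These two series converge absolutely.

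For the remaining piece $Z_k$ we have $PZ_k+Z_kQ=K'Q$, with $P$ and $Q$ truncated to $[1,2t_{k+1}]$. Lemma \ref{lem:window} gives
\[ \|Z_k\|\le C\log\log(2t_{k+1})\,\|K^{(k)}\|\longrightarrow0 . \]
If $|k-l|\ge4$ then $Z_k^*Z_l=0$ and $Z_kZ_l^*=0$, because the relevant supports are disjoint. The norm of a finite sum of $Z_k$ with indices in one residue class modulo $4$ is therefore the largest norm of a summand. Hence $\sum_kZ_k$ converges too.
\end{proof}

\subsection{Multiplicative perturbations with logarithmic decay}\label{sec:transformproof}

Fix an invertible $\mu$. Write $\nu=\mu^{-1*}$, $F_j=F_{D_j}$ and
\[ D'=\mu D_1\mu^*\qquad P=\br{D_2}\qquad Q=\mu\br{D_1}\mu^*\qquad\Theta=\mu F_1\mu^{-1}. \]
The comparison operator $Q$ is the one used in \cite[\S2.3]{MR}. It is positive, self-adjoint and regular on $\dom D'$, with inverse $\nu\br{D_1}^{-1}\mu^{-1}$. By Lemma \ref{lem:transfer},
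\begin{equation}\label{eq:transfer}
\nu\mathscr N(D_1)\subseteq\mathscr N(Q)\qquad\text{and}\qquad a\mathscr N(Q)\subseteq\mathscr N(P)\ \text{ for every chart }(a,\mu).
\end{equation}

\begin{lemma}\label{lem:identity}
For any chart $(c,\mu)$ there is an operator $K_0$ with $K_0^*\in\mathscr N(Q)$ such that, on $\dom Q$,
\[ P(F_2c-c\Theta^*)+(F_2c-c\Theta)Q=K_0Q . \]
\end{lemma}
\begin{proof}
The operator $\Theta^*=\nu F_1\mu^*$ preserves $\dom Q$, which $c$ maps into $\dom P$. So the left-hand side is defined. We have
\[ PF_2=D_2\qquad\Theta Q=D'\qquad P=F_2D_2+P^{-1}\qquad Q=D'\Theta^*+\mu\br{D_1}^{-1}\mu^* . \]
With $R=D_2c-cD'$, the left-hand side is therefore
\[ R-Pc\Theta^*+F_2cQ=R-F_2R\Theta^*-P^{-1}c\Theta^*+F_2c\mu\br{D_1}^{-1}\mu^* . \]
This equals $K_0Q$ for
\[ K_0=\big(R\nu-F_2R\nu F_1-P^{-1}c\nu F_1+F_2c\mu\br{D_1}^{-1}\big)\br{D_1}^{-1}\mu^{-1}. \]
By Definition \ref{def:chart}, $K_0=X\br{D_1}^{\alpha-1}\mu^{-1}$ with $X$ adjointable. Hence $K_0^*\in\nu\mathscr N(D_1)\subseteq\mathscr N(Q)$.
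\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transform}]
Let $(a,\mu)$ be a log-log regular chart. By \eqref{eq:transfer}, the operators
\[ \Xi=a\Theta-F_1a=-[F_1,a\mu]\mu^{-1}\qquad\Psi=[\Theta,a^*a]=\mu[F_1,\mu^{-1}a^*a\mu]\mu^{-1} \]
have adjoints in $\mathscr N(Q)$. Put $c=aa^*a$ and $Y=F_2c-aa^*F_1a$. Since $\Psi^*+\Xi^*a=a^*a\Theta^*-a^*F_1a$, we have
\[ F_2c-c\Theta^*=Y-a(\Psi^*+\Xi^*a)\qquad F_2c-c\Theta=Y-aa^*\Xi . \]
By Lemma \ref{lem:chart}, $(c,\mu)$ is a chart, and Lemma \ref{lem:identity} becomes
\[ P(Y-K_1)+(Y-K_2)Q=0,\qquad K_1=a(\Psi^*+\Xi^*a),\quad K_2=aa^*\Xi+K_0 . \]
Here $K_2^*\in\mathscr N(Q)$ and, by \eqref{eq:transfer}, $K_1\in\mathscr N(P)$. Multiplying by $P^{-1}$ on the left and $Q^{-1}$ on the right, we obtain the equation of Proposition \ref{prop:sylvester}. Thus $Y\in\mathscr I(P)$. For $x\in A$, it follows that $xY=\lim_tx\br{P/t}^{-2}Y$ is compact. So too is
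\[ x(F_2-F_1)c=xY-x[F_1,aa^*]a . \]

The set of $y\in\End^*(E)$ with $A(F_2-F_1)y\subseteq\End^0(E)$ is a closed right ideal. For every chart of the atlas it contains $c$, and hence $a=\lim_{\epsilon\to0}c(a^*a+\epsilon)^{-1}$. It therefore contains $A$. As $F_1$ and $F_2$ commute with $A$ modulo compacts, $(F_2-F_1)xy$ is compact for all $x,y\in A$, and the Theorem follows.
\end{proof}

\subsection{Optimality of the double logarithm}

The hypothesis on $D$ in the next Theorem holds, for instance, for $-i\partial_\theta$ on the circle.

\begin{theorem}\label{thm:sharp}
Let $D$ be a self-adjoint operator with compact resolvent on a Hilbert space $H$. Suppose that, for some $r\ge2$ and all large $t$, both $D$ and $-D$ have an eigenvalue in $[t,rt]$. Then there is a positive invertible operator $\mu$, with $\mu-1$ compact, such that
\[ \|[F_D,\mu]F_{D/t}\|=O(1/\log\log t) \]
and $F_{\mu D\mu}-F_D$ is not compact. If $H$ is graded and $D$ is odd, $\mu$ can be chosen even.
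\end{theorem}
\begin{proof}
For large $j$ choose unit vectors $e_j^\pm$ with $De_j^\pm=\pm\lambda_j^\pm e_j^\pm$ and $\lambda_j^\pm\in[r^{2j},r^{2j+1}]$. In the graded case let $e_j^-$ be the image of $e_j^+$ under the grading operator. For $n$ a large power of $2$, let $H_n=H_n^+\oplus H_n^-$ be spanned by the $e_j^\pm$ with $n<j\le2n$. We work on $H_n$, where $D=\Lambda_+\oplus-\Lambda_-$ for positive diagonal matrices $\Lambda_\pm$.

For an $n\times n$ matrix $W$, let $\mathcal TW$ be the solution of $\Lambda_+(\mathcal TW)+(\mathcal TW)\Lambda_-=W\Lambda_-$. Then $\mathcal T$ is entrywise multiplication by $m_{jk}=\lambda_k^-/(\lambda_j^++\lambda_k^-)$, and $m_{jk}\ge\frac23$ and $m_{kj}\le\frac13$ for $j<k$. The matrix with zero diagonal and off-diagonal entries $1/(k-j)$ has norm at most $\pi$, by Hilbert's inequality. The entries of its image under $\mathcal T$ sum to
\[ \sum_{j<k}\frac{m_{jk}-m_{kj}}{k-j}\ge\frac13\sum_{l=1}^{n-1}\frac{n-l}l\ge\frac n3(\log n-1). \]
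Testing on the constant vector gives $\tau:=\|\mathcal T\|\ge(\log n-1)/3\pi$, where matrices carry the operator norm. By taking the real or imaginary part of a matrix on which this norm is attained, we find a Hermitian $W$ with $\|W\|\le1/\tau$ and $\|\mathcal TW\|\ge\frac12$. Put
\[ X=\begin{pmatrix}0&W\\W&0\end{pmatrix}\qquad\mu_n=(1+X)^{1/2}\qquad J=\sgn D\qquad J'=\sgn(\mu_nD\mu_n). \]

The matrix $S=\mu_nJ'\mu_n^{-1}$ satisfies $S^*D=DS$ and $(1+X)S^*=S(1+X)$. In terms of $Z=S-J$, these identities say that
\[ DZ-ZD=(Z^*-Z)D\qquad Z^*-Z=[J,X]+Y,\quad\text{where }Y=ZX-XZ^* . \]
Their upper right blocks give $Z_{+-}=-\mathcal T(2W+Y_{+-})$. Since $\|Y\|\le2\|Z\|/\tau$, we obtain $\|Z\|\ge1-2\|Z\|$, that is, $\|Z\|\ge\frac13$. Moreover $\|\mu_n-1\|\le1/\tau=O(1/\log n)$, so $\|S-J'\|\to0$. Thus $\|J'-J\|\ge\frac14$ for large $n$.

The spaces $H_n$ are mutually orthogonal. Let $\mu$ be $\mu_n$ on $H_n$ and the identity on the complement of their sum; in the graded case it is even. Then $\mu-1$ is compact. On $H_n$, the norms of $F_D-J$ and $F_{\mu D\mu}-J'$ tend to zero as $n\to\infty$, so $F_{\mu D\mu}-F_D$ is not compact.

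Finally, let $\ell(s)=\log\log(e^e+|s|)$. On $H_n$ we have $\|\ell(D)\|=O(\log n)$. Hence $(\mu-1)\ell(D)$ is bounded, and so is $[F_D,\mu]\ell(D)$. The stated estimate follows from $\|\ell(D)^{-1}F_{D/t}\|\le\max\{t^{-1/2},\ell(t^{1/2})^{-1}\}$.
\end{proof}

In this example, $(1,\mu)$ is a pseudolocal and accretive chart from $(\bbC,H,D)$ to $(\bbC,H,\mu D\mu)$, and $\mu^{\pm1}\in\overline{\Lip_0^*(D)}$. So, if $\Lip_\alpha^*(D_1)$ is replaced by its norm closure in \eqref{eq:MR}, the equality of KK-classes survives, by Theorem \ref{thm:class}, but the local compactness of $F_{D_2}-F_{D_1}$ does not.

\appendix
\section{Appendix: the Sylvester equation on a bounded spectral window}\label{app}

The following is a form of the Schur multiplier estimate of Aleksandrov and Peller \cite[\S\S3--4]{AP}. As there, the proof is by Fourier analysis of the function $(1+e^u)^{-1}$.

\begin{lemma}\label{lem:window}
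There is an absolute constant $C$ with the following property. Let $t\ge e^e$, and let $P$, $Q$, $K$, $Y$ be elements of a unital C*-algebra with $1\le P\le t$, $1\le Q\le t$ and $PY+YQ=KQ$. Then
\[ \|Y\|\le C\log\log t\,\|K\| . \]
\end{lemma}
\begin{proof}
Let $T$ be the bounded linear map $X\mapsto(\log P)X-X\log Q$, so that $e^{zT}X=P^zXQ^{-z}$. The equation reads $(1+e^T)Y=K$. The maps $e^{isT}$ are isometries for $s\in\bbR$, so $T$ has real spectrum. Put $\theta=1/\log t\le1/e$. Euler's beta integral and Fourier inversion give
\[ \frac{e^{\theta u}}{1+e^u}=\int_{\bbR}\frac{e^{isu}}{2\sin\pi(\theta-is)}\,ds , \]
with locally uniform convergence in the strip $|\operatorname{Im}u|<\pi$. By the holomorphic functional calculus we may substitute $T$ for $u$. Since $|\sin\pi(\theta-is)|^2=\sin^2\pi\theta+\sinh^2\pi s$, we obtain
\[ \|e^{\theta T}(1+e^T)^{-1}\|\le\int_0^\infty\frac{ds}{(\sin^2\pi\theta+\sinh^2\pi s)^{1/2}}\le C'\log\frac1\theta=C'\log\log t . \]
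As $\|e^{-\theta T}\|\le\|P^{-\theta}\|\|Q^\theta\|\le t^\theta=e$, the Lemma follows.
\end{proof}

\end{document}
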